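# Holonomy determines the exact regularity of planar block maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duignan and Dullin showed that the block map across a degenerate planar singularity is in general only finitely differentiable. They asked where its degree of differentiability lies among the holomorphic invariants of the singularity. For their class of vector fields we show that it equals $1+kr$, where $r$ is a hyperbolicity ratio and $k+1$ is the order of the difference of two projective holonomy maps. We then allow any number of blow-ups, provided the resulting real singular points are hyperbolic, and obtain both an exact regularity formula and a residue criterion for $C^1$ regularity.

## 1. Introduction

Let $X=P\partial_x+Q\partial_y$ be a $C^\infty$ germ with an isolated zero at $0\in\mathbb R^2$. Call $X$ *regularisable* if exactly one orbit tends to $0$ in forward time and exactly one in backward time. By [DD, §3], this is $C^0$ block regularisability in the sense of Conley and Easton.

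Take sections $\Sigma_{\rm in},\Sigma_{\rm out}$ across these two orbits, with coordinates that vanish on the orbits and are positive to the left of the flow. The flow induces an increasing homeomorphism germ $B:\Sigma_{\rm in}\to\Sigma_{\rm out}$, the *block map*. In the Hölder scale, put
$$\operatorname{reg}(X)=\sup\{\beta: B\in C^\beta\}.$$

### Previous results

* Duignan and Dullin [DD] treat the class $\mathcal V$ of fields for which one blow-up leaves only hyperbolic real singular points. They show that each half of $B$ has a Dulac series, and that $B\in C^1$ exactly when a principal value integral vanishes. Beyond $C^1$ they describe mechanisms for loss of regularity and a computational procedure, leaving possible cancellations unresolved. They settle homogeneous quadratic fields and some examples, including one of class $C^{4/3}$.
* Coll, Gasull and Prohens [CGP], and more generally Marín [Ma], study "fake saddles" with nonzero 2-jet. Marín computes both derivatives $B'(0^\pm)$ in the generic case, uniformly in parameters. These results concern the linear term of $B$.
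* For analytic saddles, the multivaluedness of the corner map is governed by holonomy; see [G] and, for saddle loops, [PRT].

I know of no earlier formula for $\operatorname{reg}(X)$, or criterion for $B\in C^\infty$, valid throughout $\mathcal V$.

### One blow-up

Let $X\in\mathcal V$ be regularisable, with leading homogeneous part $(P_d,Q_d)$. By [DD, §4], linear coordinates can be chosen so that $P_d(1,0)>0$ and
$$q(t)=P_d(t,1)-tQ_d(t,1)$$
has degree $d$, no real zero, and leading coefficient $q_d>0$. Put $r=P_d(1,0)/q_d$. The four-body toy model of [DD] has $d=2$ and $r=1/3$.

In the chart $(x,y)=(tz,z)$ the orbits satisfy
$$\frac{dz}{dt}=\frac{zQ(tz,z)}{P(tz,z)-tQ(tz,z)}\sim\sum_{j\ge1}a_j(t)z^j,\qquad a_1=\frac{Q_d(t,1)}{q(t)}.\tag{1}$$
The $a_j$ are rational, with finite poles only at zeros of $q$. Let $\ell_+$ and $\ell_-$ be the counterclockwise boundaries of large upper and lower half-discs in the complex $t$-plane, based at $0$. Solving (1) along these loops gives formal diffeomorphisms $h_+(z)$ and $h_-(z)$. They belong to the projective holonomy group of the complexified singularity.

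**Theorem A.** *Define $k\in\{0,1,\dots,\infty\}$ by $\operatorname{ord}_z(h_+-h_-)=k+1$.*

1. *We have $\operatorname{reg}(X)=1+kr$. The block map is $C^\infty$ if and only if $h_+=h_-$.*
2. *If $k<\infty$, there is $A\neq0$ such that*
$$B(s)=\text{polynomial}+A\,(\operatorname{sgn}s)^k|s|^{1+kr}(\ln|s|)^{\epsilon}+o(|s|^{1+kr}).$$
*Here $\epsilon=1$ if $k(r-1)$ is an odd integer, and $\epsilon=0$ otherwise.*
3. *Every pair $(r,k)$ with $r>0$ is realised by a polynomial field.*

No non-resonance condition is needed. The coefficient of $z^{j+1}$ in $h_\pm$ is given by iterated integrals that depend only on the $(d+j)$-jet of $X$.

### Any number of blow-ups

Let $\mathcal H$ be the class of regularisable germs with the following property. After some nonempty finite sequence $\sigma$ of blow-ups of real points, the lifted field, divided locally by a monomial in the equations of the divisor, has only hyperbolic zeros on the real divisor. For analytic germs, the desingularisation theorem [Du] shows that this excludes only real semi-hyperbolic points. Nothing is assumed at non-real points.

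A non-invariant component or a node would give infinitely many orbits tending to $0$. So all components are invariant, and all real singular points are saddles. Each saddle that is not a corner contributes two orbits tending to $0$. There is therefore exactly one such saddle, $p_0$. Let $E_0$ be its component and $C$ its other separatrix.

Define positive weights $m_E$ by $m_C=1$ and the following rule: at a saddle with separatrices $E'=\{\xi=0\}$ and $E=\{\eta=0\}$, the linear part has first integral $|\xi|^{m_{E'}}|\eta|^{m_E}$. This is consistent because the dual graph is a tree. Put $r=1/m_{E_0}$, which agrees with the earlier $r$ on $\mathcal V$.

Complexify the components to Riemann spheres. The blow-up charts are polynomial, so along each component the orbits satisfy a formal equation like (1), with rational coefficients. Let $Z$ be the finite set of non-real singular points. For $p\in Z\cup\{p_0\}$, define:

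* $E(p)$, the component containing $p$;
* $\mathrm{CS}_p=\operatorname{Res}_p a_1\,dt$, the Camacho–Sad index;
* $f_p$, a reduced equation of the image under $\sigma$ of a holomorphic disc transverse to $E(p)$ at $p$.

For $p\in Z$, let $w_p$ be the winding number of $f_p$ along a small counterclockwise circle about $0$ in $\mathbb R^2$.

Let $M$ be the exterior of the link of $\prod f_p=0$ in $S^3$. Section 3 constructs a holonomy representation $\rho$ of $\pi_1(M)$ by formal Dulac series. It also defines a loop $\gamma$, which is the real circle pushed off $C$. We write $\nu(g)$ for the order of contact of a series $g$ with the identity (Section 2).

**Theorem B.** *Let $X\in\mathcal H$.*

1. *The block map is bi-Lipschitz, and*
$$\ln\frac{B'(0^+)}{B'(0^-)}=2\pi\sum_{p\in Z}w_p\,m_{E(p)}\operatorname{Im}\mathrm{CS}_p .$$
*It is $C^1$ if and only if this sum vanishes.*
2. *We have $\operatorname{reg}(X)=1+r\,\nu(\rho(\gamma))$. If finite, this number lies in $1+\sum_E\mathbb Z_{\ge0}/m_E$. The block map is $C^\infty$ if and only if $\rho(\gamma)=\mathrm{id}$.*
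3. *If $X$ and the sections are analytic and $B$ is $C^\infty$, then $B$ is analytic.*

For one blow-up, the sum in part 1 equals $\frac2r\,\mathrm{PV}\!\int_{\mathbb R}a_1\,dt$. This recovers the $C^1$ criterion of [DD].

In two basic cases, smoothness has a geometric meaning.

**Theorem C.** *Let $X$ be analytic.*

1. *Suppose $X$ is as in Theorem A, with $d=2$ and $r<1$. This includes every analytic higher-order perturbation of the toy model. Then $B\in C^\infty$ if and only if some real analytic reflection preserves the orbit foliation and exchanges the two asymptotic orbits.*
2. *Suppose $X=2y\partial_x+nx^{n-1}\partial_y+\cdots$, where $n\ge3$ is odd and the dots have higher degree for the weights $(2,n)$. Then $B\in C^\infty$ if and only if $X$ has a nonconstant analytic first integral. Otherwise $\operatorname{reg}(X)=1+k/(2n)$ with $k$ odd.*

Semi-hyperbolic resolutions are not classified here. Section 7 shows that parts 1 and 3 of Theorem B can fail for them.

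**Borrowed ideas.** Lemma 2 is a half-turn version, for smooth fields, of the known relation between corner maps and holonomy [G, PRT]. The representation $\rho$ is a formal relative of the monodromy of Marín and Mattei [MaM]. The linearity of the leading term parallels Medvedeva's theorem on monodromic points [Me]. Theorem B(3) is a direct application of Ilyashenko's quasi-analyticity theorem. The construction of the reflection follows the method of Berthier and Moussu for centres [BM].

## 2. Regularity as the order of a jump

All compositions, including those of paths, are read from right to left.

Let $\mathcal G$ be the group, under composition, of formal series
$$g(\zeta)=a\zeta+\sum_{\kappa\ge0}g_\kappa(\zeta)e^{\kappa\zeta}.$$
Here $a>0$ is the *slope*, the $g_\kappa$ are complex polynomials, and $g_0$ is constant. Only finitely many $g_\kappa$ are nonzero below any bound on $\kappa$. Write $T(\zeta)=\zeta+i\pi$.

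For $g$ of slope 1, put $\nu(g)=\min\{\kappa:g_\kappa\ne0\}$, with $\nu(\mathrm{id})=\infty$. If $\nu=\nu(g)<\infty$ and $f=a\zeta+b+\cdots$, substitution gives
$$f^{-1}gf=\zeta+a^{-1}e^{\nu b}g_\nu(a\zeta+b)\,e^{a\nu\zeta}+\cdots.\tag{2}$$

A germ $F:(0,\varepsilon)\to(0,\infty)$ *has series* $g$ if $\ln F(e^\zeta)\sim g(\zeta)$ as $\zeta\to-\infty$, and this expansion can be differentiated termwise any number of times. This notion is compatible with composition and inversion. For an increasing two-sided germ $F$ fixing $0$, write $F_\pm$ for the series of $s\mapsto\pm F(\pm s)$. If $F$ is a smooth diffeomorphism, its Taylor series gives
$$F_-T^{\pm1}=T^{\pm1}F_+ .\tag{3}$$
The next lemma says that the failure of (3) measures regularity exactly.

**Lemma 1.** *Let $B$ be an increasing germ whose halves have series $B_\pm$ of slope 1. Put*
$$\Delta=TB_-^{-1}T^{-1}B_+,\qquad \alpha=1+\nu(\Delta).$$
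*Then $\sup\{\beta:B\in C^\beta\}=\alpha$, and $B\in C^\infty$ if and only if $\Delta=\mathrm{id}$. The constant term of $\Delta$ is the real number $\ln(B'(0^+)/B'(0^-))$.*

*Proof.* The last assertion is immediate. For $\pm s>0$, write
$$B(s)\sim\sum_{\beta\ge1}|s|^\beta U^\pm_\beta(\ln|s|)$$
with real polynomials $U_\beta^\pm$. Then
$$e^{B_+(\zeta)}-e^{TB_-T^{-1}(\zeta)}=\sum_\beta J_\beta(\zeta)e^{\beta\zeta},\qquad J_\beta(\zeta)=U_\beta^+(\zeta)-e^{-i\pi\beta}U_\beta^-(\zeta-i\pi).\tag{4}$$
Since $B_+=(TB_-T^{-1})\Delta$, the first nonzero $J_\beta$ is $J_\alpha$. When $1<\alpha<\infty$,
$$J_\alpha=B'(0)\,\Delta_{\alpha-1}.\tag{5}$$

We claim that $J_\beta=0$ exactly when the two-sided term of order $\beta$ is zero or is a monomial $cs^\beta$ with $\beta\in\mathbb N$. Such terms clearly give $J_\beta=0$.

Conversely, suppose $J_\beta=0$ and $U^-_\beta\neq0$. Comparing leading coefficients shows that $e^{-i\pi\beta}$ is real, so $\beta$ is an integer. If $U_\beta^-$ had degree $j\ge1$, the coefficient of $\zeta^{j-1}$ in $U^-_\beta(\zeta-i\pi)$ would not be real. Hence both polynomials are constant, and $U^-_\beta=(-1)^\beta U^+_\beta$. This proves the claim.

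If $\alpha=\infty$, both halves of $B$ have the same termwise differentiable power series, so $B\in C^\infty$. Otherwise, for some $\delta>0$,
$$B(s)=\text{polynomial}+|s|^\alpha U_\alpha^\pm(\ln|s|)+R(s),\qquad R^{(j)}=O(|s|^{\alpha+\delta-j})\ \text{ for all }j.\tag{6}$$
Thus $B\in C^\beta$ for every $\beta<\alpha$. The middle term is neither zero nor a monomial, so Taylor's formula excludes $B\in C^\beta$ for $\beta>\alpha$. ∎

## 3. The holonomy representation

Let $X\in\mathcal H$.

### 3.1 Along one component

Remove small discs about the singular points of a complex component $E$. Let $M_E$ be the circle bundle of real rays in the normal bundle over what remains.

At a point of $M_E$, an *adapted transversal* is a formal transversal to $E$ with a coordinate whose differential is positive on the given ray. Along a path $c$ in $M_E$, choose adapted transversals continuously. Let $h_\theta$ be the formal holonomy from time $0$ to time $\theta\in[0,1]$. Define
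$$\rho_E(c)=\zeta+\log\frac{h_1(e^\zeta)}{e^\zeta}\in\mathcal G,$$
where $\log h_\theta'(0)$ is continued from the value $0$ at $\theta=0$.

Changes of adapted transversal have positive linear part. Therefore $\rho_E(c)$ depends only on the homotopy class of $c$ and the transversals at its ends. It respects composition of paths. We will use two special cases.

* For a real path with real transversals, $\rho_E(c)$ is the series of the real transition map.
* For a counterclockwise half-turn in a fibre, from the coordinate $z$ to $-z$, we have $\rho_E(c)=T^{-1}$.

### 3.2 At a real saddle

Choose real coordinates $(\xi,\eta)$ whose axes are the separatrices, with $E=\{\eta=0\}$ in the divisor. The orbits satisfy
$$\xi\,\frac{d\eta}{d\xi}=-\eta A(\xi,\eta),\qquad A(0,0)=\lambda>0,\qquad A\sim\sum_{j\ge0} A_j(\xi)\eta^j,$$
where all $A_j$ are holomorphic on a common disc.

At a corner we use the blow-up coordinates, so the same holds with the axes exchanged. At $p_0$ we straighten $C$ by a smooth substitution $\xi\mapsto\xi-\varphi(\eta)$, which preserves the stated property along $E$. Rescale so that the local constructions below are valid for $|\xi|,|\eta|\le1$, and take $|\xi|<1$ as the disc removed from $E$.

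The boundary torus of $M_E$ at this saddle has coordinates $(e^{ia},e^{ib})$. The base point is $\xi=e^{ia}$, and $e^{-ib}\eta$ is an adapted coordinate. The four real points $\omega=(\omega_1,\omega_2)\in\{\pm1\}^2$ correspond to the four quadrants. In each quadrant there is a corner map from $\{\eta=\omega_2\}$ to $\{\xi=\omega_1\}$, which we write as a map $|\xi|\mapsto|\eta|$.

**Lemma 2.** *Each corner map has a series $D_\omega$ of slope $\lambda$. Let $c^\pm$ be the path $(e^{ia},1)$, with $a$ running from $0$ to $\pm\pi$. Then*
$$\rho_E(c^\pm)\,D_{(1,1)}=D_{(-1,1)}\,T^{\mp1}.\tag{7}$$

*Proof.* **Step 1: a normal form that preserves $\xi$.** By the Sternberg–Chen theorem ([Ch]; see also [DD, §5.2]), the saddle is $C^\infty$ orbitally equivalent to
$$N=\xi\partial_\xi+w\big(-\lambda+uF(u)\big)\partial_w,\qquad u=\xi^{n_1}w^{n_2}.$$
Here $F$ is smooth and $\lambda=n_1/n_2$. If $\lambda$ is irrational, the term $uF(u)$ is absent.

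We may assume that the equivalence preserves the orientation of each axis. Its first component is then $\xi U$ with $U>0$. Follow it by the flow of $N$ for time $-\ln U$. This gives an orbital equivalence
$$(\xi,\eta)\mapsto(\xi,\psi(\xi,\eta))$$
with $\psi/\eta$ smooth and positive.

**Step 2: it also conjugates the complex holonomy.** Write $\psi\sim\sum_{j\ge1}\psi_j(\xi)\eta^j$. The equation
$$\xi\psi_\xi-\eta A\psi_\eta=\psi\,(-\lambda+uF(u)),\qquad u=\xi^{n_1}\psi^{n_2},$$
gives
$$\xi\psi_j'+(\lambda-jA_0)\psi_j=R_j .$$
Here $R_1=0$, and $R_j$ is a polynomial in $\xi$, the $A_i$ and $\psi_1,\dots,\psi_{j-1}$.

Suppose inductively that $R_j$ is holomorphic on the disc. The Taylor series of $\psi_j$ solves a regular singular equation, so it converges. The difference between $\psi_j$ and its sum is a flat solution of the homogeneous equation. Nonzero solutions behave like powers of $|\xi|$, so this difference vanishes. By linearity, $\psi_j$ extends holomorphically to the whole disc.

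Thus $\sum\psi_j\eta^j$ conjugates the formal holonomies. Moreover,
$$\psi_1(\xi)=\psi_1(0)\exp\int_0^\xi\frac{A_0(\tau)-\lambda}{\tau}\,d\tau$$
has a logarithm on the disc that is real at $\pm1$. The conjugacy therefore respects the branches used to define $\rho_E$.

By (3), identity (7) is unaffected by a smooth change of the initial section. It suffices to treat $N$, with sections $\{w=1\}$ and $\{\xi=\pm1\}$.

**Step 3: computation for $N$.** Along $N$ we have $\dot u=n_2u^2F(u)$. The solution is $u(\tau)=u_0V(\tau u_0,u_0)$, where $V$ is the smooth germ defined by
$$\partial_\theta V(\theta,u_0)=n_2V^2F(u_0V),\qquad V(0,u_0)=1.$$
Let $L$ be the Taylor series of $n_2^{-1}\ln V$ at $(0,0)$. For irrational $\lambda$, omit all terms containing $L$.

The passage time from $\xi=\pm e^\zeta$ to $\xi=\pm1$ is $-\zeta$. By Taylor's formula, the corner maps have series
$$D_{(\pm1,1)}(\zeta)=\lambda\zeta+L(-\zeta u_\pm,u_\pm),\qquad u_\pm=(\pm e^\zeta)^{n_1}.$$
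Now put
$$W_a(\zeta)=\lambda(\zeta-ia)+L\big((ia-\zeta)e^{n_1\zeta},e^{n_1\zeta}\big).$$
The equation for $V$ gives, as an identity of formal series,
$$\partial_aW_a=i\big(-\lambda+uF(u)\big),\qquad u=e^{in_1a+n_2W_a}.$$
This is the holonomy equation for $\log w$ along $\xi=e^{ia}$. Hence $W_{\pm\pi}=\rho_E(c^\pm)W_0$. Finally, $W_0=D_{(1,1)}$ and $W_{\pm\pi}(\zeta\pm i\pi)=D_{(-1,1)}(\zeta)$, which gives (7). ∎

Changing the signs of the coordinates gives the same identity starting from any quadrant.

### 3.3 Gluing

At each corner $E\cap E'$, identify the boundary tori of $M_E$ and $M_{E'}$ using $(e^{ia},e^{ib})$. The resulting manifold is the standard plumbing model of the link exterior $M$ [EN].

A half-turn in the base of $M_E$ is a half-turn in the fibre of $M_{E'}$, and conversely. Applied to both axes, Lemma 2 therefore gives
$$\rho_E(c)D_\omega=D_{\omega'}\rho_{E'}(c)$$
for every half-turn $c$ from $\omega$ to $\omega'$. Every path in the torus between real points is homotopic to a product of half-turns, so the identity holds for all such paths.

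By van Kampen's theorem, the $\rho_E$ extend to a map $\rho$ on homotopy classes of paths in $M$ that respects composition. To evaluate it, cross the gluing tori at real points $\omega$ and insert $D_\omega^{\pm1}$. For analytic $X$, the $D_\omega$ are the series of branches of the complex corner maps, so $\rho$ is determined by the holomorphic foliation.

The real points of $M$ form two arcs $\gamma_+$ and $\gamma_-$. They are followed by the orbits starting at $s>0$ and $s<0$ respectively, and we orient them by the flow. Their endpoints are the four real points of the torus at $p_0$.

Let $c_{\rm in}$ be the counterclockwise half-turn in $\xi$ from the start of $\gamma_+$ to the start of $\gamma_-$. Define $c_{\rm out}$ in the same way for their ends. Set
$$\gamma=c_{\rm in}^{-1}\,\gamma_-^{-1}\,c_{\rm out}\,\gamma_+ .$$
This is the clockwise real circle, with two small complex detours around $C$.

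## 4. Proof of Theorem B

Let $d^{\rm in}_\pm$ and $d^{\rm out}_\pm$ be the series of the corner maps at $p_0$, directed from the halves of $\Sigma_{\rm in}$ and $\Sigma_{\rm out}$ to the transversals to $E_0$. They are real and have slope $r$. Following the orbits gives
$$B_\pm=(d_\pm^{\rm out})^{-1}\rho(\gamma_\pm)\,d_\pm^{\rm in}.$$

A corner series from $E'$ to $E$ has slope $m_{E'}/m_E$. The slopes therefore telescope, and $B_\pm$ have slope 1. Each half of $B$ is thus $C^1$ up to $0$, with positive derivative. So $B$ is bi-Lipschitz, and it is $C^1$ exactly when $B'(0^+)=B'(0^-)$.

Lemma 2 and (3) give $\rho(c_*)d^*_+=d_-^*T^{-1}$ for $*\in\{\rm in,out\}$. Consequently,
$$\begin{aligned}
(d_+^{\rm in})^{-1}\rho(\gamma)\,d_+^{\rm in}
&=\big(\rho(c_{\rm in})d_+^{\rm in}\big)^{-1}\rho(\gamma_-)^{-1}\big(\rho(c_{\rm out})d_+^{\rm out}\big)B_+\\
&=TB_-^{-1}T^{-1}B_+=\Delta .
\end{aligned}\tag{8}$$

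**Part 2.** By (2) and (8), $\nu(\Delta)=r\,\nu(\rho(\gamma))$. Lemma 1 gives the formula for $\operatorname{reg}(X)$ and the criterion for smoothness.

Use $m_E\zeta$ as the variable on transversals to $E$. By the proof of Lemma 2, every series involved then has slope 1 and exponents in the semigroup $\mathbb Z_{\ge0}+\sum_E\mathbb Z_{\ge0}/m_E$. The series $\rho(\gamma)$ involves only components of the divisor and their corners, so its exponents lie in $\sum_E\mathbb Z_{\ge0}/m_E$. In this variable its order is $r\,\nu(\rho(\gamma))$, which proves the remaining assertion.

**Part 1.** For a path $c$ ending in $M_E$, let $\chi(c)$ be $m_E$ times the constant term of $\rho(c)$. By the rule for slopes, $\chi$ is additive. It therefore defines a homomorphism $H_1(M)\to\mathbb C$. By (8) and Lemma 1,
$$\chi(\gamma)=\ln\big(B'(0^+)/B'(0^-)\big).$$

The group $H_1(M)$ is free on the meridians $\mu_p$, for $p\in Z\cup\{p_0\}$. The coefficient of $\mu_p$ in a loop is the winding number of $f_p$ along that loop. For $\gamma$ and $p\in Z$, this is $-w_p$.

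The meridian $\mu_p$ is a small circle about $p$, lifted by a trivialisation of the normal bundle over the disc it bounds. Integrating $dz/z=a_1\,dt$ gives
$$\chi(\mu_p)=2\pi i\,m_{E(p)}\mathrm{CS}_p.$$
At $p_0$ this is purely imaginary. Taking the real part of $\chi(\gamma)$ proves the formula.

**Part 3.** We use Ilyashenko's theorem ([IY, §24]; see also [PRT, §§1.2, 2]). In the logarithmic chart, compositions of analytic diffeomorphisms and corner maps of analytic hyperbolic saddles extend holomorphically to standard quadratic domains. They belong to a group of germs that contains all complex translations, and each germ in this group is determined by its series.

If $B$ is smooth, the series $B_\pm$ commute with $T^2$. The holomorphic germs therefore also commute with $T^2$. Each half of $B$ then extends to a bounded single-valued holomorphic function on a punctured disc, and hence holomorphically to the disc. The two extensions have the same Taylor series, so they coincide. ∎

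## 5. Proof of Theorem A

**Part 1.** There is one component, and $p_0$ is at $t=\infty$. On that component, $\xi$ is a positive multiple of $1/t$. For some large $R$, the four pieces of $\gamma$ project as follows.

| Piece | Projection to the $t$-plane |
|---|---|
| $\gamma_+$ | real segment from $-R$ to $R$ |
| $c_{\rm out}$ | lower semicircle from $R$ to $-R$ |
| $\gamma_-^{-1}$ | real segment from $-R$ to $R$ |
| $c_{\rm in}^{-1}$ | upper semicircle from $R$ to $-R$ |

After moving the base point along the real axis to $0$, the projection is $\ell_+\ell_-^{-1}$. By (8), a real series of slope $r$ conjugates $\Delta$ to a logarithm of
$$h=h_+\circ h_-^{-1}.$$
That logarithm has real constant term, because $\Delta$ does. So $h'(0)>0$, and the order $\nu$ of the logarithm is $\operatorname{ord}(h-\mathrm{id})-1=k$. Theorem B(2) now gives part 1.

**Part 2.** If $k=0$, the one-sided derivatives differ, which is the assertion. Let $1\le k<\infty$, and write $h(z)=z+cz^{k+1}+\cdots$ with $c\ne0$.

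Let $S$ be the sum of the residues of $a_1$ in the upper half-plane. Since $a_1=(r-1)/t+O(t^{-2})$ at infinity, $S+\bar S=r-1$. The multipliers of $h_+$ and $h_-$ are $e^{2\pi iS}$ and $e^{2\pi i\bar S}$. They are equal, so $S$ is real, and
$$S=\frac{r-1}2,\qquad h_\pm'(0)=e^{i\pi(r-1)}.\tag{9}$$

Complex conjugation sends $\ell_\pm$ to $\ell_\mp^{-1}$, and equation (1) is real. The series with conjugated coefficients therefore satisfies $\bar h=h_-^{-1}h_+=h_-^{-1}hh_-$. It follows that $\bar c=e^{i\pi k(r-1)}c$.

Put $\alpha=1+kr$. By (2) and (5), $J_\alpha$ is a positive multiple of $c$. It is thus a nonzero constant satisfying
$$\bar J_\alpha=e^{i\pi k(r-1)}J_\alpha=(-1)^{k+1}e^{i\pi\alpha}J_\alpha.\tag{10}$$

*Suppose $\alpha\notin\mathbb N$.* The leading coefficients in (4) cannot cancel, so $U^\pm_\alpha$ are constants. Substituting $J_\alpha=U_\alpha^+-e^{-i\pi\alpha}U_\alpha^-$ into (10) gives $U_\alpha^-=(-1)^kU_\alpha^+$. Then (6) is the asserted expansion.

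*Suppose $\alpha\in\mathbb N$.* The imaginary part of (4) forces $\deg U_\alpha^-\le1$, and the linear terms in (4) must cancel. The term of order $\alpha$ in $B$ therefore has the form
$$s^\alpha\big(b+A_1\operatorname{sgn}s+A_2\ln|s|\big),\qquad\text{with } J_\alpha=2A_1+i\pi A_2 .$$
If $k(r-1)$ is even, (10) gives $A_2=0$, and $\alpha+1\equiv k\pmod 2$. If $k(r-1)$ is odd, (10) gives $A_1=0$, and $\alpha\equiv k\pmod 2$. Both cases give the asserted expansion.

**Part 3.** Let
$$X_r=(rx^2+y^2)\partial_x+(r-1)xy\,\partial_y,\qquad \mathcal R=x\partial_x+y\partial_y.$$
For $X_r$, equation (1) is linear with equal residues at $\pm i$, so $k=\infty$. For $X_r+y\mathcal R$ the residues are non-real, so $k=0$.

Given a finite $k\ge1$, choose an integer $n\ge0$ such that $b:=k(r-1)/2-n<1$. Put $j=n+\lceil k/2\rceil$ and
$$X=(x^2+y^2)^nX_r+x^{2j}y^{2n+k+1-2j}\,\mathcal R .$$
Equation (1) becomes
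$$\frac{dz}{dt}=\frac{(r-1)t}{1+t^2}\,z+\frac{t^{2j}}{(1+t^2)^{n+1}}\,z^{k+1}.$$
Substituting $z=(1+t^2)^{(r-1)/2}w$ gives $h(z)=z+cz^{k+1}+\cdots$, where
$$c=\int_{\ell_+\ell_-^{-1}}t^{2j}(1+t^2)^{b-1}\,dt
=\frac{2\pi(-1)^je^{-i\pi b}\,\Gamma(j+\frac12)}{\Gamma(1-b)\,\Gamma(b+j+\frac12)} .$$

To verify the last equality, first take $\operatorname{Re}b>0$ and collapse the loops onto $[0,\pm i]$. The integral becomes
$$-2i(-1)^j(1-e^{-2\pi ib})\int_0^1\tau^{2j}(1-\tau^2)^{b-1}d\tau.$$
Now apply Euler's beta and reflection formulas. Both sides are entire in $b$, so the equality holds for all $b$.

Since $1-b>0$ and $b+j\ge kr/2>0$, we have $c\ne0$. ∎

For example, $X_{1/3}+x^6\mathcal R$ is a perturbation of the toy model with regularity exactly $8/3$.

## 6. Proof of Theorem C

**Part 1.** Suppose such a reflection $\iota$ exists, and take $\Sigma_{\rm out}=\iota(\Sigma_{\rm in})$. Every orbit passing near $0$ meets the fixed curve of $\iota$, so it is mapped to itself. Thus $B=\iota|_{\Sigma_{\rm in}}$ is analytic.

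Conversely, suppose $B\in C^\infty$, so that $h_+=h_-$. The quadratic $q$ has two simple non-real zeros. The argument for (9) shows that both have index $(r-1)/2<0$. All three singular points on the complex divisor are therefore saddles. Their transverse separatrices blow down to three smooth, pairwise transverse curves, one real and two complex conjugate.

Let $f$ be a reduced equation of one of the non-real curves. Its restriction $\mathbb R^2\to\mathbb C$ is a real analytic diffeomorphism germ. After composing $f$ with a conformal map, we may assume that it sends the real separatrix to $\mathbb R$. In the coordinates $x+iy=f$, the separatrices are $y=0$ and $x=\pm iy$.

By Theorem A, $h_+=h_-$ also holds in these coordinates. The function $yP-xQ$ has order 3 and vanishes on the three lines, so it is a unit times $y(x^2+y^2)$. Hence the blown-up foliation $\mathcal F$ is transverse to all other fibres of $t=x/y$.

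The map $R(x,y)=(-x,y)$ acts by $(t,z)\mapsto(-t,z)$. It fixes $\{t=0\}$ pointwise and exchanges $\ell_+$ and $\ell_-$, which generate $\pi_1(\mathbb C\setminus\{\pm i\})$. So $\mathcal F$ and $R^*\mathcal F$ have the same holonomy representation on $\{t=0\}$. They also have the same eigenvalue ratios at the three saddles.

Away from the saddles, path lifting gives a unique conjugacy $\Psi$ from $\mathcal F$ to $R^*\mathcal F$ that preserves $t$ and is the identity on $\{t=0\}$. By the Mattei–Moussu theorem [MM], such a fibred conjugacy extends holomorphically across saddles with equal negative eigenvalue ratio. By Hartogs' theorem, $\Psi$ descends to a biholomorphism of $(\mathbb C^2,0)$.

Uniqueness shows that $\Psi$ commutes with complex conjugation. It also shows that $\iota=R\Psi$ satisfies $\iota^2=\mathrm{id}$, since $\iota^2$ preserves $t$ and $\mathcal F$ and fixes $\{t=0\}$ pointwise. The involution $\iota$ fixes the $y$-axis pointwise, preserves the $x$-axis, and is not the identity. It is the required reflection.

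**Part 2.** Let $f=y^2-x^n$. We use the following facts from Cerveau and Moussu [CM].

* The resolution of $f=0$ resolves $X$, with the same singular points and eigenvalue ratios as $df=0$. Thus $X\in\mathcal H$, $Z=\emptyset$ and $m_{E_0}=2n$.
* In the coordinate $\tau=y^2/x^n$ on $E_0$, the holonomy group is generated by the holonomies $a$ about $0$ and $b$ about $\infty$. These have orders $2$ and $n$.
* This group is abelian if and only if $X$ has a nonconstant holomorphic first integral.

Taking real and imaginary parts shows that a nonconstant holomorphic first integral exists exactly when a real analytic one does.

Up to homotopy, $M$ is the complement of $\{f=0\}$, and $M_{E_0}$ is the complement of $\{xyf=0\}$ with projection $\tau$. Push $\gamma$ off the axes by small half-turns. Choose the two detours around $x=0$ symmetric under $y\mapsto-y$. The two detours around $f=0$ are already symmetric, by the definition of $\gamma$.

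Up to orientation, the projected loop does the following.

1. It starts in $(0,1)$, passes $1$ on one side, makes $n$ half-turns about $\infty$, and approaches $0$ along the negative axis.
2. It turns once about $0$.
3. It retraces step 1 backwards.
4. It turns once more about $0$.

Close the path in step 1 by a half-turn about $0$, on the same side as its detour about $1$. The resulting loop has holonomy $\beta=b^{l}$ with $|l|=(n\pm1)/2$. Since $\gcd(l,n)=1$, the element $\beta$ generates $\langle b\rangle$.

Thus $\rho(\gamma)^{\pm1}$ is conjugate, by a series of slope 1, to a logarithm of the commutator $h=a\beta^{-1}a\beta$. Its constant term is real and $h'(0)=1$, so that term is $0$. By Theorem B, $B$ is smooth exactly when $a$ and $b$ commute.

If they do not commute, choose a coordinate in which $a(z)=-z$. Then $k+1=\operatorname{ord}(h-\mathrm{id})$ is the lowest even exponent occurring in $\beta$. So $k$ is odd, and $\operatorname{reg}(X)=1+k/(2n)$. ∎

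## 7. Hyperbolicity cannot be dropped

**A block map that is not Lipschitz.** Let
$$X=y\big((x+y)\partial_x+(y-x)\partial_y\big)+x^3(x\partial_x+y\partial_y).$$
In polar coordinates $(\varrho,\theta)$ we have $\dot\theta=-y$ and $\dot\varrho=\varrho(y+x^3)$. On the upper half-plane there is a first integral
$$e^{-2\theta}\varrho^{-2}+K(\theta),\qquad K(\theta)=2\int_\theta^{\pi/2}e^{-2\tau}\,\frac{\cos^3\tau}{\sin\tau}\,d\tau\ \ge0 .$$
It tends to infinity at the origin, so no orbit in that half-plane tends to $0$. The same holds in the lower half-plane, because $d\varrho/d\theta$ is $\pi$-periodic in $\theta$. On the invariant $x$-axis, $\dot x=x^4$. Hence $X$ is regularisable.

We have $K=-2\ln\theta+O(1)$ near $\theta=0$, and $K=-2e^{-2\pi}\ln(\pi-\theta)+O(1)$ near $\theta=\pi$. Therefore $B(s)\asymp s^{e^{-2\pi}}$ as $s\to0^+$.

**A smooth block map that is not analytic.** Let
$$X=(x^2+y^2+xy^2)\partial_x+(xy+y^3)\partial_y .$$
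Off the invariant $x$-axis, it has the first integral
$$G(x,y)=\frac{e^{x^2/(2y^2)}}{y}+\int_0^{x/y}e^{\tau^2/2}\,d\tau .$$
The function $e^{-t^2/2}\int_0^te^{\tau^2/2}d\tau$ is bounded on $\mathbb R$, so $|G|\to\infty$ at the origin. Hence $X$ is regularisable. On the sections $x=\pm1$,
$$G=y^{-1}e^{1/(2y^2)}\big(1\pm\delta(y)\big),\qquad \delta(y)=\int_0^1e^{-(1-\theta^2)/(2y^2)}\,d\theta .$$
By Laplace's method, $\delta$ extends smoothly to $0$, with $\delta(0)=0$.

Write $B(y)=ye^{\psi}$. The equation $G(1,B(y))=G(-1,y)$ becomes
$$e^{-2\psi}-1+2y^2\Big(\ln\frac{1+\delta(ye^\psi)}{1-\delta(y)}-\psi\Big)=0 .$$
The implicit function theorem gives a smooth solution with $\psi(0)=0$. This solution gives the block map, because $G(1,\cdot)$ is strictly monotone on each side of $0$. So $B\in C^\infty$.

If $B$ were analytic, the identity $G(1,B(y))=G(-1,y)$ would hold for all small complex $y\neq0$. Along $y=i\varepsilon$ with $\varepsilon\to0^+$, the left side tends to $-i\sqrt{\pi/2}$ and the right side to $i\sqrt{\pi/2}$. So $B$ is not analytic.

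## References

[BM] M. Berthier, R. Moussu, Réversibilité et classification des centres nilpotents, *Ann. Inst. Fourier* 44 (1994).

[CM] D. Cerveau, R. Moussu, Groupes d'automorphismes de $(\mathbb C,0)$ et équations différentielles $y\,dy+\cdots=0$, *Bull. Soc. Math. France* 116 (1988).

[Ch] K.-T. Chen, Equivalence and decomposition of vector fields about an elementary critical point, *Amer. J. Math.* 85 (1963).

[CGP] B. Coll, A. Gasull, R. Prohens, The effect of a singularity on transition maps (2025); results as described in [Ma].

[DD] N. Duignan, H. R. Dullin, Regularisation for planar vector fields, arXiv:1901.08701.

[Du] F. Dumortier, Singularities of vector fields on the plane, *J. Differential Equations* 23 (1977).

[EN] D. Eisenbud, W. Neumann, *Three-Dimensional Link Theory and Invariants of Plane Curve Singularities*, Princeton University Press, 1985.

[G] L. Gavrilov, On the number of limit cycles which appear by perturbation of two-saddle cycles of planar vector fields, arXiv:1106.0857.

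[IY] Yu. Ilyashenko, S. Yakovenko, *Lectures on Analytic Differential Equations*, American Mathematical Society, 2008.

[Ma] D. Marín, Fake saddles and their transition maps, arXiv:2509.12941.

[MaM] D. Marín, J.-F. Mattei, Monodromy and topological classification of germs of holomorphic foliations, arXiv:1004.1552.

[MM] J.-F. Mattei, R. Moussu, Holonomie et intégrales premières, *Ann. Sci. École Norm. Sup.* 13 (1980).

[Me] N. B. Medvedeva, The principal term of the monodromy transformation of a monodromic singular point is linear, *Siberian Math. J.* 33 (1992).

[PRT] D. Panazzolo, M. Resman, L. Teyssier, Rigidity of saddle loops, arXiv:2112.15058.
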